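\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\PP{{\mathbb P}}
\newcommand\HH{{\mathcal H}}
\newcommand\bH{{\mathbf H}}
\newcommand\OO{{\mathcal O}}
\newcommand\CC{{\mathcal C}}
\newcommand\XX{{\mathcal X}}
\newcommand\YY{{\mathcal Y}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\gal{{\mathrm{Gal}}}
\newcommand\gon{{\mathrm{gon}}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\Aut{{\mathrm{Aut}}}
\DeclareMathOperator\supp{supp}

\title{Correspondences of Small Degree on Modular Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

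\begin{document}

\maketitle

\begin{abstract}
We prove that a correspondence between two congruence modular or Shimura curves over~$\Q$ is a Hecke correspondence as soon as its degree is less than $(g-1)/48(\ell+1)^2$, where~$g$ is the genus of the target and~$\ell$ is any prime not dividing the levels. The linear dependence on~$g$ is best possible. From this we determine the nef cone of the product of the two curves, up to a factor depending only on~$\ell$. In particular, the nef threshold of the symmetric square of $X_1(p)$ lies between $\sqrt g$ and $21\sqrt g$, and that of $X_0(p)$ is given by a class number formula for infinitely many primes~$p$.
\medskip

2020 Mathematics Subject Classification: 11G18 (primary), 14C20, 14H51 (secondary).
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Let~$\OO$ be a maximal order in an indefinite quaternion algebra over~$\Q$, the matrix algebra being allowed, and let~$N$ be a positive multiple of the discriminant. Let~$\Gamma$ be a group of units of~$\OO$ of norm~$1$ which contains~$-1$ and all units of norm~$1$ congruent to~$1$ modulo~$N$. It acts on the upper half-plane~$\HH$, and we call the compactification~$X$ of $\Gamma\backslash\HH$ a \textsl{congruence curve of level~$N$}.

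By a \textsl{correspondence} from~$X$ to a second congruence curve~$X'$ we mean an irreducible complex curve $C\subset X\times X'$ which is not a fiber of either projection. Its degrees over~$X$ and~$X'$ are denoted by $d(C)$ and $d'(C)$. We say that~$C$ is \textsl{modular} (or a Hecke correspondence) if it contains the image of the graph of a conformal automorphism of~$\HH$. Such an automorphism conjugates~$\Gamma$ to a group commensurable with~$\Gamma'$. Hence the modular correspondences form a countable set, which is empty unless the two quaternion algebras are isomorphic; for the classical modular curves they come from $\GL_2^+(\Q)$.

This article answers the following question, as far as the order of magnitude is concerned: how small can the degree of a non-modular correspondence be? The hyperelliptic involution of $X_0(37)$ shows that it can be~$1$. For large prime level the situation is very different.

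\begin{theorem}
\label{tx0}
Let~$p$ be a prime. Both degrees of a non-modular correspondence from $X_0(p)$ to itself exceed $p/700$.
\end{theorem}

A bound of the same shape holds for every pair of congruence curves. We write~$g,g'$ for the genera of $X,X'$ and $\gon$ for the gonality over~$\C$.

\begin{theorem}
\label{tmain}
Let~$X$ and~$X'$ be congruence curves of levels~$N$ and~$N'$, and let~$\ell$ be a prime not dividing $NN'$. Every non-modular correspondence~$C$ from~$X$ to~$X'$ satisfies
\begin{equation}
\label{emain}
d(C)\ge \frac{\gon(X')}{5(\ell+1)^2}\ge \frac{g'-1}{48(\ell+1)^2}.
\end{equation}
\end{theorem}

Nothing is assumed about the other degree $d'(C)$, about the field of definition of~$C$, or about the CM factors of the Jacobians. One can take $\ell=2$ for odd levels, and $\ell=O(\log 2NN')$ in general. Apart from the factor $5(\ell+1)^2$, the first inequality is best possible. Indeed, if~$f$ and~$f'$ are non-constant functions of least degree on~$X$ and~$X'$, then the curves $f(x)=cf'(x')$ with $c\in\C^\times$ have altogether uncountably many components, each with $d(C)\le\gon(X')$.

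When the two quaternion algebras differ,~\eqref{emain} applies to all correspondences, in particular to those inducing Ribet's isogeny~\cite{Ri80} between the Jacobian of a Shimura curve and the new part of a modular Jacobian. When $X=X'=X(N)$, the theorem translates into the following statement about elliptic curves.

\begin{corollary}
\label{cimage}
Let~$K$ be the function field of a complex curve, and let $E,E'$ be elliptic curves over~$K$ with non-constant invariants $j,j'$, not isogenous over~$\bar K$. For $N\ge3$ and a prime $\ell\nmid N$, the image of $\gal(\bar K/K)$ in $\SL(E[N])\times\SL(E'[N])$ has index at most
$$
2300(\ell+1)^2\min\{\deg j,\deg j'\}.
$$
\end{corollary}

Our main application concerns nef cones. Let $F=\{x\}\times X'$ and $F'=X\times\{x'\}$. A real N\'eron--Severi class on $X\times X'$ can be written uniquely as $D=aF+bF'+D^\circ$ with~$D^\circ$ orthogonal to~$F$ and~$F'$. By the Hodge index theorem, $\|D^\circ\|^2=-D^\circ\cdot D^\circ$ is a positive definite form. A nef class has $a,b\ge 0$ and $2ab\ge\|D^\circ\|^2$, and meets the modular correspondences non-negatively. Up to a constant factor, these obvious conditions are sufficient.

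\begin{theorem}
\label{tcone}
With the notation of Theorem~\ref{tmain}, let $D=aF+bF'+D^\circ$ satisfy $a,b\ge0$ and
$$
2ab\ge 49(\ell+1)^2\|D^\circ\|^2 .
$$
Then~$D$ is nef if and only if $D\cdot H\ge0$ for every modular correspondence~$H$ with $d(H)<g'$.
\end{theorem}

For a curve~$X$ of genus $g\ge2$ with diagonal $\Delta\subset X\times X$, the \textsl{nef threshold} $\tau(X)$ is the least $t\ge0$ such that $(t+1)(F+F')-\Delta$ is nef. It is the usual invariant measuring the nef cone of the symmetric square. One always has $\sqrt g\le\tau(X)\le g$, and hyperelliptic curves attain the upper bound. Kouvidakis~\cite{Ko93} proved that $\tau(X)\le g/\lfloor\sqrt g\rfloor$ for a very general curve; see~\cite{CK99} for the link with Nagata's conjecture. These results are obtained by degeneration and give no information on a prescribed curve. For prescribed curves there are the very unbalanced nef classes which Vojta~\cite{Vo89} constructed for his proof of the Mordell conjecture, and the hyperbolic volume estimates of Hwang and To~\cite{HT12}, which depend on the injectivity radius and underlie the work of Bakker and Tsimerman~\cite{BT16} on $X(p)\times X(p)$. To our knowledge, no explicit sequence of curves with $\tau=O(\sqrt g)$ has been given before.

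To state our result, put $\psi(n)=n\prod_{q\mid n}(1+1/q)$, the product being over primes, and $\nu(m)=h(-4m)+h(-m)$. Here~$h$ is the class number of the quadratic order of the given discriminant, and $h(-m)=0$ unless $m\equiv3\bmod 4$. Finally, put
$$
t(p)=\max_{1\le n<p/4}\frac{\nu(pn)}{2\psi(n)}-1 .
$$

\begin{theorem}
\label{ttau}
Let~$p$ be a prime, and assume that the curve considered has genus $g\ge2$.
\begin{enumerate}
\item We have $\sqrt g\le\tau\bigl(X_1(p)\bigr)\le 21\sqrt g$.
\item We have $\max\{\sqrt g,t(p)\}\le\tau\bigl(X_0(p)\bigr)\le\max\{8\sqrt g,t(p)\}$. In particular, $\tau\bigl(X_0(p)\bigr)=O(\sqrt g\log g)$, and $\tau\bigl(X_0(p)\bigr)=t(p)$ for infinitely many~$p$.
\end{enumerate}
\end{theorem}

We do not reach the constant~$1$ in Theorems~\ref{tcone} and~\ref{ttau}, and we do not know whether the dependence on~$\ell$ in Theorem~\ref{tmain} can be removed.

The case $d(C)=d'(C)=1$ of our question is the problem of exceptional automorphisms, studied by Ogg~\cite{Og77}, Kenku and Momose~\cite{KM88}, Baker and Hasegawa~\cite{BH03}, and Dose, Lido and Mercuri~\cite{DLM22}, among others. We borrow from these works the idea of composing with a Hecke operator on both sides and comparing the results by means of the gonality. There one must first control the field of definition of the automorphism, and the CM factors of the Jacobian make this delicate. We use instead a quadratic relation satisfied by \textsl{all} homomorphisms between the Jacobians (Proposition~\ref{prel}). The principle that a curve stable under a Hecke operator is modular goes back to Edixhoven~\cite{Ed98}; the version needed here (Proposition~\ref{pcrit}) allows the operator to be fixed while the degree of the curve grows. For very general curves, whose Jacobians admit no homomorphisms to each other, correspondences of least degree were studied by Lazarsfeld and Martin~\cite{LM23}.

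Sections~\ref{sgon},~\ref{shecke} and~\ref{srec} contain the three ingredients of the proof of Theorem~\ref{tmain}, which is given in Section~\ref{sproof}. Section~\ref{sx0} is devoted to $X_0(p)$, and Section~\ref{snef} to nef cones.

\subsection{Notation and Conventions}

We shall also need smooth projective curves $\XX,\XX'$ which are not connected. A correspondence from~$\XX$ to~$\XX'$ is then a correspondence between two components, and the Jacobian of~$\XX$ is the product of the Jacobians of its components.

A \textsl{cycle} is an integral linear combination of correspondences; thus it never involves a fiber. A cycle~$Z$ on $\XX\times\XX'$ attaches to each $x\in\XX$ a divisor $Z(x)$ on~$\XX'$, and is determined by the function $x\mapsto Z(x)$. For effective~$Z$ we put $d(Z)=\max_x\deg Z(x)$, which agrees with the previous notation. Cycles are composed by the rule $(Z'\circ Z)(x)=Z'(Z(x))$. We write~$Z^t$ for the transpose of~$Z$ and $Z_*\colon J\to J'$ for the homomorphism induced on the Jacobians. Objects attached to the second curve always carry a prime.

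\section{Cycles and Gonality}
\label{sgon}

We need Abramovich's lower bound for the gonality~\cite{Ab96}.

\begin{proposition}
\label{pab}
A congruence curve~$X$ of genus~$g$ satisfies $\gon(X)\ge\frac{21}{200}(g-1)$. If~$X$ is a classical modular curve, of degree~$\mu$ over $X(1)$, then $\gon(X)\ge\frac7{800}\mu$.
\end{proposition}

The gonality enters through the following classical observation.

\begin{lemma}
\label{lgon}
Let $Z_1,Z_2$ be effective cycles on $\XX\times\XX'$ with $(Z_1)_*=(Z_2)_*$. If every component of~$\XX'$ has gonality greater than $d(Z_1)+d(Z_2)$, then $Z_1=Z_2$.
\end{lemma}

\begin{proof}
We may assume that~$\XX$ and~$\XX'$ are connected and that~$Z_1$ and~$Z_2$ have no common component. For $x,y\in\XX$ the effective divisors $Z_1(x)+Z_2(y)$ and $Z_1(y)+Z_2(x)$ are linearly equivalent and of degree less than the gonality, so they are equal. Thus $Z_1(x)-Z_2(x)$ is independent of~$x$. For all but finitely many~$x$ the divisors $Z_1(x)$ and $Z_2(x)$ have disjoint supports, so each of them is constant for these~$x$. Since cycles involve no fibers, $Z_1=Z_2=0$.
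\end{proof}

\begin{corollary}
\label{calg}
A correspondence~$C$ between congruence curves with $2d(C)<\gon(X')$ is defined over~$\bar\Q$.
\end{corollary}

\begin{proof}
The two curves are defined over~$\bar\Q$, and hence so are all homomorphisms between their Jacobians. Therefore every conjugate of~$C$ under $\Aut(\C/\bar\Q)$ induces the same homomorphism as~$C$, and equals~$C$ by Lemma~\ref{lgon}.
\end{proof}

\section{Hecke Operators}
\label{shecke}

\subsection{Classical Facts}
\label{ssclass}

Let~$X$ be the congruence curve of level~$N$ attached to~$\Gamma$. Choose an open subgroup~$U$ of $\widehat\OO^\times$ which contains the principal congruence subgroup $U(N)$ and meets the group of norm~$1$ units of~$\OO$ exactly in~$\Gamma$; one may take $U=\Gamma\cdot U(N)$. Let~$\XX$ be the canonical model over~$\Q$ of the compactified Shimura curve of level~$U$. Its geometric components are conjugate under $\gal(\bar\Q/\Q)$, and~$X$ is one of them, so they all have gonality $\gon(X)$.

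Let $\YY\subset\XX(\C)$ be the complement of the cusps and $\pi\colon\bH\to\YY$ its uniformization, where~$\bH$ consists of one copy of~$\HH$ for each component. For a prime $\ell\nmid N$ we have the Hecke operator $T=T_\ell$, which is an effective cycle on $\XX\times\XX$, and the diamond operator $S=S_\ell$, which is an automorphism of~$\XX$.

\begin{proposition}
\label{phecke}
\begin{enumerate}
\item
\label{iq}
Both~$T$ and~$S$ are defined over~$\Q$. They commute, and~$S$ has finite order.
\item
\label{imob}
Each component of~$\bH$ admits conformal isomorphisms $\gamma_0,\ldots,\gamma_\ell$ onto components of~$\bH$ such that $T(\pi z)=\sum_i\pi(\gamma_iz)$. The same holds for~$T^t$.
\item
\label{iinf}
No non-empty finite subset of~$\YY$ is stable under~$T$, and none is stable under~$T^t$.
\item
\label{ies}
The Jacobian~$J$ of~$\XX$ has good reduction at~$\ell$, and the Frobenius endomorphism~$\varphi$ of the reduction satisfies $\varphi^2-T_*\varphi+\ell S_*=0$.
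\end{enumerate}
\end{proposition}

Items~(\ref{iq}) and~(\ref{imob}) come from the definitions. Item~(\ref{ies}) is the Eichler--Shimura congruence relation~\cite{Sh71,Ca86}; depending on the normalization of the canonical model, one may have to replace~$T$ and~$S$ by their transposes, which does not affect the other items. As for~(\ref{iinf}), a stable set containing $\pi z$ contains the image of the orbit of~$z$ under an $\ell$-arithmetic group of quaternions of norm~$1$, and such a group is dense in $\SL_2(\R)$ by strong approximation.

\subsection{A Relation Satisfied by Every Homomorphism}
\label{ssrel}

Now let~$X$ and~$X'$ be two congruence curves and $\ell\nmid NN'$. Fix a place of~$\bar\Q$ above~$\ell$ and an element~$\sigma$ of its decomposition group inducing $x\mapsto x^\ell$ on the residue field. On the group of cycles on $\XX\times\XX'$ defined over~$\bar\Q$, consider the operators
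$$
LZ=T'\circ Z,\qquad RZ=Z\circ T,\qquad \lambda Z=S'\circ Z,\qquad \rho Z=Z\circ S,
$$
together with the Galois conjugation~$\sigma$ and
$$
\sigma^*=\lambda\rho^{-1}\sigma^{-1}.
$$
They commute pairwise, by Proposition~\ref{phecke}(\ref{iq}), and they preserve effectivity. The operators $\lambda,\rho,\sigma,\sigma^*$ permute the correspondences and preserve $d(Z)$, while~$L$ and~$R$ multiply $d(Z)$ by at most $\ell+1$. Of course, $L$ and~$R$ act on complex cycles as well.

\begin{proposition}
\label{prel}
For every cycle~$Z$ defined over~$\bar\Q$, the cycles
\begin{equation}
\label{etwo}
\bigl(L^2+\sigma\sigma^*R^2+\ell\rho(\sigma^2+\sigma^{*2})\bigr)Z
\qquad\text{and}\qquad
\bigl((\sigma+\sigma^*)LR+2\ell\lambda\bigr)Z
\end{equation}
induce the same homomorphism $J\to J'$.
\end{proposition}

\begin{proof}
Reduction at the chosen place embeds $\Hom_{\bar\Q}(J,J')$ into $V=\Hom_{\bar\F_\ell}(J,J')\otimes\Q$. Define invertible operators on~$V$ by $\alpha u=\varphi'u$ and $\beta u=u\varphi$. The operators $L,R,\lambda,\rho$ act on~$V$ by composition, and all six commute. The reduction of the $\sigma$-conjugate of a homomorphism with reduction~$u$ is the Frobenius twist $u^{(\ell)}$, and $u^{(\ell)}\varphi=\varphi'u$. Hence~$\sigma$ is induced by the operator $\alpha\beta^{-1}$ on~$V$, and~$\sigma^*$ by $\lambda\rho^{-1}\alpha^{-1}\beta$.

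By Proposition~\ref{phecke}(\ref{ies}), we have $L=\alpha+\ell\lambda\alpha^{-1}$ and $R=\beta+\ell\rho\beta^{-1}$ on~$V$. With $\beta^*=\ell\rho\beta^{-1}$, this reads
$$
L=\sigma\beta+\sigma^*\beta^*,\qquad R=\beta+\beta^*.
$$
Therefore $L-\sigma R=(\sigma^*-\sigma)\beta^*$ and $L-\sigma^*R=(\sigma-\sigma^*)\beta$. Multiplying these identities and using $\beta\beta^*=\ell\rho$, we find
$$
(L-\sigma R)(L-\sigma^*R)+\ell\rho(\sigma-\sigma^*)^2=0 .
$$
Since $\rho\sigma\sigma^*=\lambda$, the left-hand side is the difference of the two operators in~\eqref{etwo}.
\end{proof}

\section{Recognizing a Modular Correspondence}
\label{srec}

We keep the notation of Section~\ref{shecke}. In this section the cycles may be arbitrary complex cycles.

\subsection{Regular Points}

Let~$Z$ be an effective cycle on $\XX\times\XX'$ and let $x=\pi z_0\in\YY$. We say that~$Z$ is \textsl{regular at~$x$} if there are a disc $V\subset\bH$ around~$z_0$ and finitely many holomorphic maps $f_i\colon V\to\bH'$ such that
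\begin{equation}
\label{ereg}
\supp Z(\pi z)\subset\{\pi'f_1(z),\ldots,\pi'f_m(z)\}\qquad(z\in V).
\end{equation}
This does not depend on the choice of~$z_0$ above~$x$.

\begin{lemma}
\label{lreg}
\begin{enumerate}
\item
\label{ifin}
An effective cycle is regular at all but finitely many points of~$\YY$.
\item
\label{isub}
If $\supp Z$ is contained in a finite union of supports of cycles regular at~$x$, then~$Z$ is regular at~$x$.
\item
\label{ileft}
If~$Z$ is regular at~$x$, then so is $LZ$.
\item
\label{iright}
The cycle $RZ$ is regular at~$x$ if and only if~$Z$ is regular at every point of $T(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\supp Z\to\XX$ is \'etale above~$x$ and $Z(x)$ contains neither a cusp nor an elliptic point, then the local sections of $\supp Z$ lift to~$\bH'$. This proves~(\ref{ifin}), and~(\ref{isub}) is clear from~\eqref{ereg}. For~(\ref{ileft}), replace the~$f_i$ by the maps $\gamma'_j\circ f_i$, with~$\gamma'_j$ as in Proposition~\ref{phecke}(\ref{imob}). Finally, $(RZ)(\pi z)=\sum_jZ(\pi\gamma_jz)$, and~(\ref{iright}) follows because the~$\gamma_j$ are biholomorphic.
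\end{proof}

\begin{lemma}
\label{lmod}
Let~$C$ be a correspondence. If~$C$ is regular at every point of~$\YY$ and~$C^t$ is regular at every point of~$\YY'$, then~$C$ is modular.
\end{lemma}

\begin{proof}
We work with the two components between which~$C$ is a correspondence, and identify their uniformizing half-planes with~$\HH$. Call a germ~$f$ of a holomorphic map from~$\HH$ to~$\HH$ \textsl{admissible} if $(\pi z,\pi'f(z))\in C$ identically.

Let~$V$ and $f_1,\ldots,f_m$ be as in~\eqref{ereg} for $Z=C$, and let~$f$ be an admissible germ at some point of~$V$. For every~$z$ near this point we have $f(z)=\gamma'f_i(z)$ for some~$i$ and some deck transformation~$\gamma'$ of~$\pi'$. There are only countably many pairs $(i,\gamma')$, so one of these equalities holds on an uncountable set, and hence identically. Thus~$f$ extends to all of~$V$, and the extension is again admissible. The discs~$V$ cover~$\HH$, so admissible germs can be continued along every path. By the monodromy theorem, each of them extends to a holomorphic map $\HH\to\HH$.

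At a general point of~$C$ there is an admissible germ~$f$ which is invertible, and its inverse is admissible for~$C^t$. Both extend to~$\HH$, and the extensions are mutually inverse by analytic continuation. Hence~$f$ is a conformal automorphism of~$\HH$ whose graph maps into~$C$.
\end{proof}

\subsection{The Criterion}

\begin{proposition}
\label{pcrit}
Let~$\CC$ be a finite set of correspondences from~$\XX$ to~$\XX'$ and let $k\ge1$. Suppose that for each $C\in\CC$ the supports of $L^kC$ and $R^kC$ are contained in the union of the supports of the cycles
$$
L^iR^jC_1\qquad(C_1\in\CC,\quad 0\le i,j<k).
$$
Then all members of~$\CC$ are modular.
\end{proposition}

\begin{proof}
Let $\Sigma_0\subset\YY$ be the set of points at which some member of~$\CC$ is not regular. Define inductively
$$
\Sigma_{j+1}=\{x\in\YY:\ \supp T(x)\cap\Sigma_j\ne\varnothing\},
$$
so that $\Sigma_{j+1}$ is the image of~$\Sigma_j$ under~$T^t$. All these sets are finite. By Lemma~\ref{lreg}(\ref{iright}), $\Sigma_j$ is exactly the set of points at which $R^jC$ is not regular for some $C\in\CC$.

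By Lemma~\ref{lreg}(\ref{ileft}), the cycles $L^iR^jC_1$ with $j<k$ are regular outside $\Sigma=\Sigma_0\cup\cdots\cup\Sigma_{k-1}$. The hypothesis and Lemma~\ref{lreg}(\ref{isub}) show that the cycles $R^kC$ are regular there too. This means that $\Sigma_k\subset\Sigma$, so the finite set~$\Sigma$ is stable under~$T^t$. By Proposition~\ref{phecke}(\ref{iinf}) it is empty, and the members of~$\CC$ are regular everywhere on~$\YY$.

Transposition turns~$L$ into right composition with~$T'^t$ and~$R$ into left composition with~$T^t$. The hypothesis is symmetric in~$L$ and~$R$, and the properties~(\ref{imob}) and~(\ref{iinf}) of Proposition~\ref{phecke}, which are all we used, hold for the transposed operators. Hence the transposes of the members of~$\CC$ are regular everywhere on~$\YY'$, and Lemma~\ref{lmod} applies.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}
\label{sproof}

The second inequality in~\eqref{emain} follows from Proposition~\ref{pab}, since $21/1000>1/48$. To prove the first, let~$C$ be a correspondence from~$X$ to~$X'$ with
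\begin{equation}
\label{esmall}
5(\ell+1)^2d(C)<\gon(X').
\end{equation}
We must show that~$C$ is modular.

By Corollary~\ref{calg}, $C$ is defined over a number field. Let~$\CC$ be its orbit under the group generated by~$\sigma$,~$\lambda$ and~$\rho$. This is a finite set of correspondences from~$\XX$ to~$\XX'$, all of degree $d(C)$, and it is permuted by~$\sigma^*$.

For $Z\in\CC$, the two cycles~\eqref{etwo} are effective, and each has degree at most
$$
\bigl(2(\ell+1)^2+2\ell\bigr)d(C)\le\tfrac52(\ell+1)^2d(C).
$$
They induce the same homomorphism by Proposition~\ref{prel}. In view of~\eqref{esmall} and Lemma~\ref{lgon}, they coincide:
\begin{equation}
\label{ecycles}
L^2Z+R^2(\sigma\sigma^*Z)+\ell\rho(\sigma^2+\sigma^{*2})Z
=LR(\sigma Z)+LR(\sigma^*Z)+2\ell\lambda Z .
\end{equation}
Every term here is effective, so the supports of $L^2Z$ and $R^2(\sigma\sigma^*Z)$ lie in the support of the right-hand side. As~$Z$ runs through~$\CC$, so does $\sigma\sigma^*Z$. Thus~$\CC$ satisfies the hypothesis of Proposition~\ref{pcrit} with $k=2$, and~$C$ is modular. \qed

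\paragraph{Proof of Corollary~\ref{cimage}}
Let $\mu=|\SL_2(\Z/N\Z)|/2$ be the degree of $X(N)$ over $X(1)$, and put $K_1=K(E[N],E'[N])$. The index in question is $I=4\mu^2/[K_1:K]$. Symplectic bases of $E[N]$ and $E'[N]$ define a map from the curve with function field~$K_1$ to $X(N)\times X(N)$. Its image~$C$ is a correspondence, because~$j$ and~$j'$ are non-constant. It is not modular, since otherwise $(j,j')$ would be a zero of a modular polynomial. By Theorem~\ref{tmain} and Proposition~\ref{pab},
$$
\frac{[K_1:K]\deg j}{\mu}\ge d(C)\ge\frac{7\mu}{4000(\ell+1)^2}.
$$
Hence $I\le\frac{16000}7(\ell+1)^2\deg j$. The same bound holds with~$j'$ in place of~$j$. \qed

\section{Special Case: the Curve $X_0(p)$}
\label{sx0}

In this section $X=X'=X_0(p)$ with~$p$ prime, and~$g$ is the genus of this curve.

\subsection{A Sharper Bound}

Here the quadratic relation of Subsection~\ref{ssrel} can be replaced by a linear one.

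\begin{theorem}
\label{tsharp}
Both degrees of a non-modular correspondence from $X_0(p)$ to itself are at least $\gon\bigl(X_0(p)\bigr)/6$.
\end{theorem}

\begin{proof}
We may assume~$p$ odd. In Subsection~\ref{ssclass} take $\ell=2$, and take for~$U$ the group of matrices which are upper triangular modulo~$p$, so that $\XX=X_0(p)$. Let~$C$ be a correspondence with $6d(C)<\gon\bigl(X_0(p)\bigr)$. By a theorem of Ribet~\cite{Ri75}, the algebra $\mathrm{End}_\C\bigl(J_0(p)\bigr)\otimes\Q$ is generated by the Hecke operators, hence commutative. So the cycles $LC$ and $RC$, both of degree $3d(C)$, induce the same endomorphism, and $LC=RC$ by Lemma~\ref{lgon}. Proposition~\ref{pcrit}, with $\CC=\{C\}$ and $k=1$, requires these cycles to be supported on~$C$, so we repeat its proof in the present situation.

Let~$\Sigma$ be the finite set of points at which~$C$ is not regular. If $x\notin\Sigma$, then $RC=LC$ is regular at~$x$, so $T(x)$ avoids~$\Sigma$ by Lemma~\ref{lreg}. Thus~$\Sigma$ is stable under~$T^t$, and is therefore empty. The same reasoning applies to~$C^t$, and~$C$ is modular by Lemma~\ref{lmod}. The bound for $d'(C)$ follows by transposition.
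\end{proof}

Since $\gon\bigl(X_0(p)\bigr)/6\ge7(p+1)/4800>p/700$, this proves Theorem~\ref{tx0}.

\subsection{Fixed Points of Modular Correspondences}

Assume that $p\ge5$, and view the non-cuspidal points of $X_0(p)$ as pairs $(E,A)$ with $A\subset E$ of order~$p$. For~$n$ prime to~$p$, let~$T_n$ be the correspondence given by the \textsl{cyclic} isogenies of degree~$n$; it has degree $\psi(n)$, and $T_1=\Delta$. Let~$w$ be the Atkin--Lehner involution, and let~$s$ be the correspondence of degree~$p$ sending $(E,A)$ to the sum of the $(E,A_1)$ with $A_1\ne A$.

The modular correspondences on $X_0(p)$ are the compositions
\begin{equation}
\label{elist}
H=T_n\circ W,\qquad d(H)=d'(H)=p^e\psi(n),
\end{equation}
where~$W$ is a word, possibly empty, in which the letters~$w$ and~$s$ alternate, and~$e$ is the number of letters~$s$. Indeed, by strong approximation, the double coset of an element of $\GL_2^+(\Q)$ under $\Gamma_0(p)$ is determined by its local double cosets. At the primes other than~$p$ these are described by~$n$, and at~$p$ they are described by~$W$ (the Bruhat decomposition for the Iwahori subgroup).

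A modular correspondence~$H$ from any congruence curve to itself has $d(H)=d'(H)$, as one sees by comparing areas. We put
$$
\delta(H)=\frac{H\cdot\Delta}{2d(H)} .
$$
The eigenvalues of~$H$ on the first cohomology group have absolute value at most $d(H)$, so the Lefschetz formula gives
\begin{equation}
\label{etriv}
\delta(H)\le g+1 .
\end{equation}

\begin{proposition}
\label{pfix}
The modular correspondences on $X_0(p)$ satisfy the following.
\begin{enumerate}
\item
\label{itn}
If $1<n<3p^2/4$, then $\delta(T_n)\le2$.
\item
\label{itnw}
If $1\le n<p/4$, then $\delta(T_n\circ w)=\nu(pn)/2\psi(n)$.
\item
\label{ilong}
If $e\ge1$ in~\eqref{elist}, then $\delta(H)\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $H\ne\Delta$ be modular. The pull-backs of~$H$ and~$\Delta$ to $\HH\times\HH$ are unions of graphs of M\"obius transformations, and two distinct graphs meet transversally. Hence the local intersection number of~$H$ and~$\Delta$ at $(\pi z,\pi z)$ is the number of transformations in the double coset of~$H$ fixing~$z$, divided by the order of the stabilizer of~$z$ in $\Gamma_0(p)/\pm1$. In other words, it is the number of endomorphisms~$\eta$ of~$E$ which exhibit $(E,A)$ as a fixed point of~$H$, divided by $|\Aut(E,A)|$. The same holds on $X(1)$.

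For $H=T_n$, these endomorphisms are the cyclic ones of degree~$n$ with $\eta A=A$. Such an~$\eta$ is not an integer. If it were a scalar on $E[p]$, the discriminant of $\Z[\eta]$ would be~$p^2$ times a negative discriminant, whence $4n\ge3p^2$. So~$\eta$ preserves at most two subgroups~$A$, and the non-cuspidal part of $T_n\cdot\Delta$ is at most twice the corresponding number on $X(1)$. Further,~$T_n$ preserves each of the two cusps. At~$\infty$ the map to $X(1)$ is a local isomorphism identifying the branches of the two correspondences, and the cusp~$0$ contributes the same amount because~$w$ commutes with~$T_n$. On $X(1)\times X(1)=\PP^1\times\PP^1$ the total intersection number is $2\psi(n)$. Thus $T_n\cdot\Delta\le4\psi(n)$ on $X_0(p)$, which is~(\ref{itn}).

The correspondence $T_n\circ w$ exchanges the cusps, so they contribute nothing. Now~$\eta$ is cyclic of degree $pn$, with $A=E[p]\cap\ker\eta=\eta E[p]$. Thus~$A$ is determined by~$\eta$, and the only condition is that~$\eta$ be nilpotent on $E[p]$, that is, that~$p$ divide its trace. Since $4pn<p^2$, this means $\eta^2=-pn$. The orders in which $\sqrt{-pn}$ is primitive are $\Z[\sqrt{-pn}]$ and, if $pn\equiv3\bmod4$, the order of discriminant $-pn$. This gives $\nu(pn)$ curves~$E$, each with two endomorphisms~$\pm\eta$ and two automorphisms, and proves~(\ref{itnw}).

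Finally, $s+\Delta$ factors through $X(1)$, so~$s$ acts as~$-1$ on the first cohomology group. The eigenvalues of~$H$ are therefore at most $\psi(n)$ in absolute value, and $\delta(H)\le1+g/p^e\le2$ when $e\ge1$.
\end{proof}

\section{An Application: Nef Cones}
\label{snef}

A curve of large degree in a product cannot be very negative. This is a standard consequence of the adjunction formula (compare~\cite{Vo89}), and Theorem~\ref{tmain} provides exactly the degree needed to use it.

\begin{lemma}
\label{ladj}
A correspondence~$C$ from~$X$ to~$X'$ with degrees $d,d'$ satisfies
$$
\|C^\circ\|^2\le2dd'\Bigl(1+\frac{g'-1}d\Bigr).
$$
\end{lemma}

\begin{proof}
We have $C\cdot F=d$ and $C\cdot F'=d'$, so $C^2=2dd'-\|C^\circ\|^2$. The adjunction formula and the Hurwitz formula for the normalization of~$C$ give
$$
C^2+(2g-2)d+(2g'-2)d'=2p_a(C)-2\ge(2g-2)d .
$$
Hence $C^2\ge-(2g'-2)d'$, as required.
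\end{proof}

\begin{proposition}
\label{pcone}
Let $\kappa\ge2$ be such that every non-modular correspondence from~$X$ to~$X'$ has $d(C)\ge(g'-1)/(\kappa-1)$. Let $D=aF+bF'+D^\circ$ with $a,b\ge0$ and $2ab\ge\kappa\|D^\circ\|^2$. If $D\cdot H\ge0$ for all modular~$H$ with $d(H)<g'$, then~$D$ is nef.
\end{proposition}

\begin{proof}
The class~$D$ is non-negative on the fibers. A correspondence~$C$ not covered by the last hypothesis has $d\ge(g'-1)/(\kappa-1)$, so $\|C^\circ\|^2\le2\kappa dd'$ by Lemma~\ref{ladj}. By the Cauchy--Schwarz inequality,
$$
D\cdot C=ad+bd'+D^\circ\cdot C^\circ\ge2\sqrt{abdd'}-\|D^\circ\|\sqrt{2\kappa dd'}\ge0. \qedhere
$$
\end{proof}

By Theorem~\ref{tmain} one can always take $\kappa=49(\ell+1)^2$, which proves Theorem~\ref{tcone}. For $X=X'=X_0(p)$, Theorem~\ref{tsharp} and Proposition~\ref{pab} give $d(C)\ge21(g-1)/1200$ for non-modular~$C$, so one can take $\kappa=64$.

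\paragraph{Proof of Theorem~\ref{ttau}}
Since $\Delta=F+F'+\Delta^\circ$ with $\|\Delta^\circ\|^2=2g$, the class
$$
D_t=(t+1)(F+F')-\Delta=t(F+F')-\Delta^\circ
$$
has $D_t^2=2t^2-2g$. For modular~$H$ we have $D_t\cdot H=2d(H)\bigl(t+1-\delta(H)\bigr)$. Thus $\tau\ge\sqrt g$ and $\tau\ge\delta(H)-1$, which together with Proposition~\ref{pfix}(\ref{itnw}) gives the lower bounds. In the other direction, Proposition~\ref{pcone} yields
\begin{equation}
\label{etau}
\tau\le\max\Bigl\{\sqrt{\kappa g},\ \sup_H\delta(H)-1\Bigr\},
\end{equation}
where~$H$ runs through the modular correspondences with $d(H)<g$. The diagonal may be ignored, since $\delta(\Delta)<0$.

\medskip

\textsl{The curve $X_0(p)$.} Here $\kappa=64$ and $g<p/4$. By~\eqref{elist}, the correspondences occurring in~\eqref{etau} are of the form~$T_n$ or $T_n\circ w$ with $n<p/4$. Proposition~\ref{pfix} now gives $\tau\le\max\{8\sqrt g,t(p)\}$.

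The classical estimate $h(-m)=O(\sqrt m\log m)$ and the inequality $\psi(n)\ge n$ show that $t(p)=O(\sqrt p\log p)$. On the other hand, for $p\equiv3\bmod4$ the class number formula gives
$$
t(p)\ge\frac{h(-p)}2-1=\frac{\sqrt p}{2\pi}\,L\bigl(1,(\tfrac{\cdot}p)\bigr)-1 .
$$
By a theorem of Bateman, Chowla and Erd\H os~\cite{BCE50}, these $L$-values are unbounded as~$p$ runs through such primes. Hence $t(p)>8\sqrt g$, and so $\tau=t(p)$, for infinitely many~$p$.

\medskip

\textsl{The curve $X_1(p)$.} Here $p\ge13$ and $g=(p-5)(p-7)/24$. Taking $\ell=2$ we have $\kappa=21^2$. Since $p\le21\sqrt g$, it suffices by~\eqref{etau} to prove that $\delta(H)\le p$ for every modular $H\ne\Delta$ with $d(H)<g$.

The map $q\colon X_1(p)\to X_0(p)$ is the quotient by the cyclic group~$G$ of diamond operators, of order $m=(p-1)/2$. Let~$\bar H$ be the image of~$H$ under $q\times q$; it is a modular correspondence on $X_0(p)$. If~$\bar H$ is the diagonal, then~$H$ is the graph of a non-trivial element of~$G$. The map~$q$ is ramified only above the elliptic points of $X_0(p)$, of which there are at most four, so this element has at most $2m$ fixed points and $\delta(H)\le m$.

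Assume from now on that~$\bar H$ is not the diagonal. The pull-back of the diagonal under $q\times q$ is the sum of the graphs of the elements of~$G$, and the map $H\to\bar H$ has degree $m\,d(H)/d(\bar H)$. The projection formula therefore gives
\begin{equation}
\label{eproj}
\sum_{u\in G}\delta(u\circ H)=m\,\delta(\bar H),
\end{equation}
where all terms are non-negative. Write $\bar H=T_n\circ W$ as in~\eqref{elist}. Since $\Gamma_1(p)$ surjects onto $\SL_2(\Z/n\Z)$, we have $\psi(n)\le d(H)<g$, and in particular $n<3p^2/4$. If $W\ne w$, then $\delta(\bar H)\le2$ by Proposition~\ref{pfix}, and~\eqref{eproj} gives $\delta(H)\le2m<p$.

It remains to treat $W=w$. Lift~$T_n$ to the Hecke correspondence of degree $\psi(n)$ on $X_1(p)$, and~$w$ to an Atkin--Lehner involution. Then $H=u_0\circ T_n\circ w$ for some $u_0\in G$. The diamond operators commute with~$T_n$, and conjugation by~$w$ inverts them, so $u\circ H\circ u^{-1}=u^2\circ H$ for all $u\in G$. Conjugation by an automorphism does not change~$\delta$. Hence at least $m/2$ terms in~\eqref{eproj} equal $\delta(H)$, and $\delta(H)\le2\delta(\bar H)$. The genus of $X_0(p)$ is at most $(p+1)/12$, so~\eqref{etriv} gives $\delta(H)\le(p+1)/6+2\le p$. \qed

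\end{document}
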